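\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Witten Laplacians and gradient flows beyond Smale transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang and Rivi\`ere proved that the low-energy projector of the Witten Laplacian converges to the large-time limit of the gradient flow, when the flow is Morse--Smale and $C^1$-linearizable. We show that it is enough that the Morse index never decreases along a gradient line. In particular, their identity holds for every Morse function and every metric on a surface. In higher dimension it can fail, and we determine in each degree the largest open set of metrics on which it holds. For the convergence of the whole Witten spectrum to the Pollicott--Ruelle spectrum, we prove that the largest open set consists exactly of the Morse--Smale metrics.
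\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, oriented Riemannian manifold of dimension $n\ge1$, and let $f$ be a smooth Morse function on $M$. We write $V$ for its gradient, $\varphi^t$ for the flow of $V$, and $W^s(a)$, $W^u(a)$ for the stable and unstable manifolds of $a\in\Crit(f)$. Thus $\dim W^s(a)=\ind(a)$. Starting from $d_\hbar=e^{-f/\hbar}de^{f/\hbar}$, one forms the \textbf{Witten Laplacian}~\cite{Wi}
$$W_\hbar=\frac\hbar2(d_\hbar d_\hbar^*+d_\hbar^*d_\hbar).$$
If $\Delta\ge0$ is the Hodge Laplacian, Cartan's formula gives
$$\boxed{P_\hbar:=e^{f/\hbar}W_\hbar e^{-f/\hbar}=\cL_V+\frac\hbar2\Delta.}$$

Let $\lambda_1(\hbar)\le\lambda_2(\hbar)\le\dots$ be the eigenvalues of $W_\hbar$ on $k$-forms. The following facts hold for every $(f,g)$~\cite{Si,HS}. Each $\lambda_j(\hbar)$ has a limit as $\hbar\to0^+$. These limits tend to infinity with $j$, and they are integer combinations of the Lyapunov exponents, that is, of the eigenvalues of $dV$ at the critical points. If $c_k(f)$ is the number of critical points of index $k$, exactly $c_k(f)$ eigenvalues tend to $0$, and they are $O(e^{-c/\hbar})$. We set $\cR_k=\{-\lim\lambda_j(\hbar):j\ge1\}$ and, for $z_0\in\cR_k$,
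$$\Pi_{z_0}(\hbar)=e^{f/\hbar}\,\mathbf 1_{[z_0-\eps,z_0+\eps]}(-W_\hbar)\,e^{-f/\hbar}.$$
Here $\eps>0$ is fixed so that the interval contains no other point of $\cR_k$. Its value is irrelevant once $\hbar$ is small.

Dang and Rivi\`ere~\cite{DR} related these projectors to the correlation functions
$$C_{\psi_1,\psi_2}(t)=\int_M\varphi^{-t*}\psi_1\wedge\psi_2,\qquad(\psi_1,\psi_2)\in\Omega^k(M)\times\Omega^{n-k}(M).$$
They assumed that $V$ is $C^1$-linearizable at its zeros and that it satisfies Smale's condition: every $W^u(a)$ is transverse to every $W^s(b)$. The purpose of this article is to find out what is really needed. The answer is not the same for the ground states and for the excited states.

\section{Main results}

\subsection{Semiclassical and dynamical limits}
We say that $g$ has property $(\mathrm G_k)$ if, for all $(\psi_1,\psi_2)\in\Omega^k(M)\times\Omega^{n-k}(M)$, the following limits exist and agree:
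\begin{equation}\label{e:main}
\boxed{\lim_{\hbar\to0^+}\int_M\Pi_0(\hbar)\psi_1\wedge\psi_2=\lim_{t\to+\infty}\int_M\varphi^{-t*}\psi_1\wedge\psi_2.}
\end{equation}
This is the conclusion of~\cite[Th.~2.1]{DR}. Write $a\to b$ if $a\ne b$ and $W^u(a)\cap W^s(b)\neq\emptyset$. Let $\preceq$ be the partial order generated by $\to$. Our hypothesis involves only the indices:
\begin{equation}\tag{$\mathrm I_k$}
\text{there is no pair $a\to b$ with $\ind(b)<\ind(a)$ and $\ind(b)\le k\le\ind(a)$.}
\end{equation}
It is open in $g$, by Lemma~\ref{l:chain}. Smale's condition forces the index to increase strictly along gradient lines, so it implies $(\mathrm I_k)$. But $(\mathrm I_k)$ also allows tangencies of any order and connections between points of equal index.

\begin{theo}[Ground states]\label{t:ground}
Let $f$ be a Morse function, $g$ a metric and $0\le k\le n$.
\begin{enumerate}
\item If $(\mathrm I_k)$ holds, then $g$ has property $(\mathrm G_k)$. More precisely, there are $C,\theta>0$ and a continuous operator $\pi_0:\Omega^k(M)\to\mathcal D'^k(M)$ of rank $c_k(f)$ such that, for $t\ge0$ and small $\hbar$,
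\begin{align*}
\Big|\int_M(\varphi^{-t*}-\pi_0)\psi_1\wedge\psi_2\Big|&\le Ce^{-\theta t}\|\psi_1\|_{C^2}\|\psi_2\|_{C^2},\\
\Big|\int_M(\Pi_0(\hbar)-\pi_0)\psi_1\wedge\psi_2\Big|&\le C\hbar^\theta\|\psi_1\|_{C^2}\|\psi_2\|_{C^2}.
\end{align*}
\item If $(\mathrm I_k)$ fails, then $g$ is a $C^\infty$ limit of metrics without property $(\mathrm G_k)$.
\end{enumerate}
Hence the interior of the set of metrics with property $(\mathrm G_k)$ is exactly the set defined by $(\mathrm I_k)$.
\end{theo}

If $a\to b$, then $\ind(a)\le n-1$ and $\ind(b)\ge1$. Together with the example of paragraph~\ref{ss:example}, this tells us when no hypothesis at all is needed.

\begin{coro}\label{c:all}
Identity~\eqref{e:main} holds for all $n$-manifolds, all Morse functions, all metrics and all test forms if and only if $k\in\{0,n\}$ or $n\le2$.
\end{coro}

\subsection{Arbitrary metrics}
Part (1) comes from a statement that is valid for every metric. Call $(\alpha,\beta)\in\Omega^l(M)\times\Omega^{n-l}(M)$ a \textbf{null pair} if, whenever $a\preceq b$, either $\alpha$ pulls back to zero on $W^s(a)$ or $\beta$ pulls back to zero on $W^u(b)$.

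\begin{theo}[A criterion on the test forms]\label{t:null}
Let $f$ be a Morse function and $g$ any metric. If $(\iota_Vd\psi_1,\psi_2)$ and $(\iota_V\psi_1,d\psi_2)$ are null pairs, then~\eqref{e:main} holds for $(\psi_1,\psi_2)$, with remainders bounded as in Theorem~\ref{t:ground}.
\end{theo}

The word ``interior'' cannot be removed from Theorem~\ref{t:ground}. In the example of paragraph~\ref{ss:example}, two index-decreasing lines cancel by symmetry, so that $(\mathrm G_k)$ holds although $(\mathrm I_k)$ fails. We do not classify such cancellations, and we do not optimize $\theta$.

\subsection{The correlation spectrum}
We say that $g$ has property $(\mathrm S)$ if, for all $k$, $\psi_1$ and $\psi_2$, the Laplace transform $\hat C_{\psi_1,\psi_2}(z)=\int_0^\infty e^{-tz}C_{\psi_1,\psi_2}(t)\,dt$ extends meromorphically to $\C$ with poles in $\cR_k$, and
$$\boxed{\forall z_0\in\cR_k,\qquad\operatorname{Res}_{z_0}\hat C_{\psi_1,\psi_2}=\lim_{\hbar\to0^+}\int_M\Pi_{z_0}(\hbar)\psi_1\wedge\psi_2.}$$
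This was proved in~\cite[Th.~2.3, 2.4 and 2.7]{DR} under the two assumptions recalled above.

\begin{theo}[Excited states]\label{t:excited}
Let $f$ be a Morse function and $g$ a metric.
\begin{enumerate}
\item If Smale's condition holds, then $g$ has property $(\mathrm S)$.
\item If it fails, then $g$ is a $C^\infty$ limit of metrics without property $(\mathrm S)$.
\end{enumerate}
\end{theo}

Smale's condition is open~\cite{Pa}, so it describes the interior of the set of metrics with property $(\mathrm S)$. The obstruction is explicit: a tangency creates a decay rate, given by~\eqref{e:sigma}, which is not a limit of Witten eigenvalues.

\subsection{Earlier work and strategy}
Harvey and Lawson~\cite{HL} obtained the dynamical limit in~\eqref{e:main} for Morse--Smale metrics that are Euclidean in Morse charts. Their axiomatic version assumes a strictly increasing index together with finiteness of certain volumes. Minervini~\cite{Mi} removed the restriction on the metric near the critical points. Meddane~\cite{Me} constructed the Pollicott--Ruelle spectrum of Axiom~A flows under strong transversality, without linearization. Part (1) of Theorem~\ref{t:excited} can be expected from his escape function and the arguments of~\cite{DZ,DR}. We include a short proof, but the new content of that theorem is part (2).

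The anisotropic spaces used in~\cite{DR,Me} rely on transversality, so Theorem~\ref{t:ground} needs another method. We show that $e^{-tP_\hbar}$ becomes weakly stationary on the time scale $|\log\hbar|$. For this we write it as an average of pull-backs by a stochastic flow. We then combine an exponential gain at each point (Section~\ref{s:orbits}) with a subexponential bound on volumes (Section~\ref{s:perturbed}). The latter rests on Yomdin's theory~\cite{Yo,Gr}, which Klapper and Young~\cite{KY} applied to random maps to bound dynamo growth rates. In Section~\ref{s:semigroup}, an Agmon estimate with logarithmic loss, in the spirit of~\cite{HS}, shows that this time scale is long enough to isolate $\Pi_0(\hbar)$. Section~\ref{s:smale} proves Theorem~\ref{t:excited}(1), and Section~\ref{s:necessity} proves both converse statements.

\subsection{Conventions}
We embed $(M,g)$ isometrically in some $\R^D$. Distances between points, vectors and maps are measured there. The constants $C,c>0$ may change from line to line.

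\section{Orbits of a gradient flow}\label{s:orbits}

\subsection{Chains}
The first lemma is classical.

\begin{lemm}\label{l:chain}
There is $\eta_0>0$ with the following property. Let $a,b\in\Crit(f)$ and let $x_0,\dots,x_m\in M$ satisfy $|x_0-a|\le\eta_0$, $|x_m-b|\le\eta_0$ and $|x_{j+1}-\varphi^1(x_j)|\le\eta_0$ for all $j<m$. Then $a\preceq b$.
\end{lemm}
\begin{proof}
Otherwise there are $a\not\preceq b$ and a sequence of such chains with $\eta_0\to0$. Among the critical points $c\succeq a$ that are limits of points of these chains along a subsequence, choose one that maximizes $f$. Since $c\ne b$, the chains later leave a small closed ball around $c$, after a number of steps tending to infinity. The first exit points accumulate at a point $y\ne c$ whose backward iterates stay in the ball. So $y\in W^u(c)\cap W^s(c')$ with $c\to c'$. As $y$ is not critical, the number of remaining steps also tends to infinity. Hence $c'$ is a limit of points of the chains, which contradicts maximality.
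\end{proof}

In particular, if $a\preceq b$ for a metric close enough to $g$, then $a\preceq b$ for $g$. A broken line from index $>l$ to index $\le l$ contains a single line with the same property. It follows that $(\mathrm I_k)$ is open.

\subsection{Test forms near a critical point}
Near each $c\in\Crit(f)$, take smooth coordinates $(x^s,x^u)$ in which $dV(c)$ is diagonal and the local stable and unstable manifolds are $\{x^u=0\}$ and $\{x^s=0\}$. In a small box $O_c=\{|x^s|,|x^u|<\rho_0\}$ we have, for some $\mu>0$,
\begin{equation}\label{e:box}
\tfrac d{dt}|x^s|\le-\mu|x^s|,\qquad\tfrac d{dt}|x^u|\ge\mu|x^u|.
\end{equation}
An orbit segment whose two ends are close enough to $c$ stays in $O_c$, because leaving $O_c$ would increase $f$ by a definite amount.

\begin{lemm}\label{l:test}
Let $\alpha=\alpha_0(x^s)\chi(x^u)\,dx^s$ and $\beta=\beta_0(x^u)\chi'(x^s)\,dx^u$ be supported close enough to $c$, with $\chi,\chi'$ equal to $1$ near $0$. Then $C_{\alpha,\beta}(t)=\pm\int\alpha_0\int\beta_0$ for large $t$.
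\end{lemm}
\begin{proof}
Only the open set $D_t$ of points that stay in $O_c$ during $[0,t]$ contributes. By~\eqref{e:box}, the maps $\Psi_t=(x^s,x^u\circ\varphi^t):D_t\to O_c$ form a proper homotopy from the identity, so they have degree one. Again by~\eqref{e:box}, for large $t$ we have $\alpha\wedge\varphi^{t*}\beta=\Psi_t^*(\alpha_0\beta_0\,dx^s\wedge dx^u)$ on $D_t$.
\end{proof}

For each $c$ of index $k$, choose such forms $\alpha_c,\beta_c$, with very small supports and $\int\alpha_0=\int\beta_0=1$. By Lemmas~\ref{l:chain} and~\ref{l:test}, for large $t$,
\begin{equation}\label{e:triangular}
C_{\alpha_c,\beta_c}(t)=\pm1,\qquad C_{\alpha_c,\beta_{c'}}(t)=0\quad\text{unless }c\preceq c'.
\end{equation}

\subsection{Vectors with a bounded orbit}
The next lemma is the source of all exponential gains.

\begin{lemm}\label{l:passage}
There are $C,\sigma>0$ with the following property. For every $x\in M$ and every integer $L\ge1$, there are $a\in\Crit(f)$, $x'\in W^s(a)$ and an integer $j\in[0,L]$ such that $|x-x'|+|\varphi^j(x)-a|\le Ce^{-\sigma L}$ and
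$$\forall v\in T_xM,\qquad\dist\big(v,T_{x'}W^s(a)\big)\le Ce^{-\sigma L}\max_{0\le i\le L}|d\varphi^iv|.$$
\end{lemm}
\begin{proof}
For bounded $L$ this is trivial. Call \emph{passage} a maximal subinterval of $[0,L]$ during which the orbit of $x$ stays in one box $O_c$, provided it visits the box of half size. Outside the half-size boxes, $f$ increases at a definite rate. Hence there are at most $J$ passages, and the time spent outside them is at most $T_0$, where $J$ and $T_0$ do not depend on $x$ or $L$.

Let $t_i$ and $\ell_i$ be the starting times and lengths of the passages, so that $t_i\le T_0+\ell_1+\dots+\ell_{i-1}$. Fix $\kappa$ with $\|\varphi^{-t}\|_{C^2}\le Ce^{\kappa t}$. If $\mu\ell_i/2\le\kappa t_i+\sigma L$ held for all $i$, induction would give $L\le C(1+\sigma L)$ with $C$ independent of $\sigma$. This is false for small $\sigma$ and large $L$. So there is a passage $[t_0,t_0+\ell]$, in a box $O_a$, with
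\begin{equation}\label{e:long}
\mu\ell/2-\kappa t_0\ge\sigma L.
\end{equation}
By~\eqref{e:box}, the orbit is $Ce^{-\mu\ell/2}$-close to $a$ near the middle of this passage. Moreover $|x^u(t_0+t)|\le\rho_0e^{-\mu(\ell-t)}$ for $0\le t\le\ell$.

Normalize $v$ by $\max_i|d\varphi^iv|=1$, and write $d\varphi^tv=(v^s(t),v^u(t))$ during the passage. The unstable component of $V$ vanishes on $\{x^u=0\}$, so its $x^s$-derivative is $O(|x^u|)$. Decreasing $\mu$ from the start if needed, we get $\frac d{dt}|v^u|\ge\mu|v^u|-C|x^u|$. Therefore
$$|v^u(t_0)|\le Ce^{-\mu\ell}+C\int_0^\ell e^{-\mu t}e^{-\mu(\ell-t)}\,dt\le Ce^{-\mu\ell/2}.$$
Put $x'=\varphi^{-t_0}(x^s(t_0),0)$ and $v'=d\varphi^{-t_0}(v^s(t_0),0)\in T_{x'}W^s(a)$. Then $|x-x'|+|v-v'|\le Ce^{\kappa t_0-\mu\ell/2}$, and~\eqref{e:long} concludes the proof.
\end{proof}

\section{Perturbed gradient flows}\label{s:perturbed}

Let $\delta>0$ and $r\ge2$. A \textbf{$(\delta,r)$-perturbation of length $m$} is a sequence of diffeomorphisms $F_1,\dots,F_m$ of $M$ with $\|F_j-\varphi^1\|_{C^r}\le e^{-\delta m}$. We attach to it the maps and the metric
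$$\xi_0=\mathrm{Id},\qquad\xi_j=F_j\circ\dots\circ F_1,\qquad\mathbf g=\sum_{j=0}^m\xi_j^*g.$$
The two lemmas below are trivial for bounded $m$, so their proofs assume that $m$ is large.

\subsection{A pointwise gain}
Since $\mathbf g$ dominates $g$ and $\xi_m^*g$, we always have
\begin{equation}\label{e:trivial}
|\alpha\wedge\xi_m^*\beta|_{\mathbf g}\le C\|\alpha\|_{C^0}\|\beta\|_{C^0}.
\end{equation}

\begin{lemm}\label{l:gain}
For every $\delta>0$ there are $C,\theta>0$ such that, for every $(\delta,2)$-perturbation of length $m$ and every null pair $(\alpha,\beta)$,
$$|\alpha\wedge\xi_m^*\beta|_{\mathbf g}\le Ce^{-\theta m}\|\alpha\|_{C^1}\|\beta\|_{C^1}\quad\text{on }M.$$
\end{lemm}
\begin{proof}
Errors in $C^1$ norm grow at most exponentially under composition. So we can fix $\delta'\in(0,1/2)$ such that, for $j\le L:=\lfloor\delta'm\rfloor$,
$$\|\xi_j-\varphi^j\|_{C^1}+\|\xi_{m-j}\circ\xi_m^{-1}-\varphi^{-j}\|_{C^1}\le Ce^{-\delta m/2}.$$
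Let $(v_i)$ be a $\mathbf g$-orthonormal basis of $T_xM$. Put $y=\xi_m(x)$ and $w_i=d\xi_mv_i$. Since $|d\xi_jv_i|\le1$ for all $j$, we have $|d\varphi^jv_i|+|d\varphi^{-j}w_i|\le C$ for $j\le L$.

Apply Lemma~\ref{l:passage} to $x$, and to $y$ for the reversed flow. We obtain critical points $a,b$, points $x'\in W^s(a)$, $y'\in W^u(b)$, and vectors $v_i'\in T_{x'}W^s(a)$, $w_i'\in T_{y'}W^u(b)$, all $Ce^{-\sigma L}$-close to their unprimed versions. The sequence $\xi_j(x)$ passes exponentially close to $a$ at a time $\le L$, and to $b$ at a time $\ge m-L$. Lemma~\ref{l:chain} gives $a\preceq b$.

Now $(\alpha\wedge\xi_m^*\beta)(v_1,\dots,v_n)$ is a sum of terms $\pm\alpha_x(v_I)\beta_y(w_{I^c})$. Each is within $Ce^{-\sigma L}\|\alpha\|_{C^1}\|\beta\|_{C^1}$ of $\pm\alpha_{x'}(v'_I)\beta_{y'}(w'_{I^c})$, which vanishes because the pair is null.
\end{proof}

\subsection{Subexponential volume growth}
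For a map $h$ on the cube $\square=(0,1)^n$, let $\|h\|_r=\max_{1\le i\le r}\sup\|D^ih\|$. We use Yomdin's lemma~\cite{Yo} in the form given by Gromov~\cite{Gr}. Appendix~\ref{a:yomdin} recalls its derivation.

\begin{lemm}\label{l:yomdin}
There is $A=A(n,D,r)$ with the following property. If $h:\square\to\R^D$ is $C^r$ and $\|h\|_r\le\Lambda$ with $\Lambda\ge1$, then $\{|h|\le1\}$ is covered by the images of at most $A\Lambda^{n/r}$ maps $\vartheta:\square\to\square$ with $\|\vartheta\|_r\le1$ and $\|h\circ\vartheta\|_r\le1$.
\end{lemm}

\begin{lemm}\label{l:volume}
For all $\delta,\eps>0$ there are $r$ and $C$ such that $\operatorname{Vol}(M,\mathbf g)\le Ce^{\eps m}$ for every $(\delta,r)$-perturbation of length $m$.
\end{lemm}
\begin{proof}
Fix $\kappa>0$, independent of $r$, with $\|dF_j\|\le e^\kappa$. Choose $r$, and then an integer $\tau$, so that
\begin{equation}\label{e:choice}
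\frac{n\kappa}r+\frac{\log(2^nA)}\tau<\eps.
\end{equation}
For $1\le l\le m/\tau$, let $G_l=\xi_{l\tau}\circ\xi_{(l-1)\tau}^{-1}$, extended near $M$ by the nearest-point projection. Along $M$, its first derivative is bounded by $\Lambda=e^{\kappa\tau}$, and its derivatives up to order $r$ by a constant depending on $r$ and $\tau$. By the chain rule, for small $\rho=\rho(r,\tau)\le1$ and any $\gamma:\square\to M$,
\begin{equation}\label{e:faa}
\|\gamma\|_r\le\rho\quad\Longrightarrow\quad\|G_l\circ\gamma\|_r\le\Lambda\rho+C_{r,\tau}\rho^2\le2\Lambda\rho.
\end{equation}
We also take $\Lambda\rho$ much smaller than the distances between critical points.

Fix a finite $\rho$-net of $M$ containing $\Crit(f)$. Assign to $x\in M$ an itinerary $(p_l)_{l\le m/\tau}$ in the net, with $|\xi_{l\tau}(x)-p_l|\le\rho$ and with $p_l$ critical whenever possible. At each step, $f(\xi_jx)$ decreases by at most $Ce^{-\delta m}$. It increases by at least $c(\rho)>0$ when $\xi_jx$ is at distance $>\rho$ from $\Crit(f)$. So a bounded number of the $p_l$ are not critical. Two consecutive critical $p_l$ coincide, by the choice of $\rho$. Hence there are at most $Cm^C$ itineraries.

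Fix an itinerary, and cover $M$ by finitely many maps $\gamma:\square\to M$ with $\|\gamma\|_r\le\rho$. Suppose that $\|\xi_{(l-1)\tau}\circ\gamma\|_r\le\rho$. By~\eqref{e:faa}, Lemma~\ref{l:yomdin} applies to $\rho^{-1}(\xi_{l\tau}\circ\gamma-p_l)$ with constant $2\Lambda$, and we replace $\gamma$ by the maps $\gamma\circ\vartheta$. Since $\|D\vartheta\|\le1$, the bounds on first derivatives at earlier times are preserved.

By induction, the points with this itinerary are covered by $C(2^nA\Lambda^{n/r})^{m/\tau}$ maps $\gamma$ with $\|D(\xi_{l\tau}\circ\gamma)\|\le1$ for all $l$. Then $\|D(\xi_j\circ\gamma)\|\le\Lambda$ for all $j\le m$, so the image of $\gamma$ has $\mathbf g$-volume at most $\Lambda^n(m+1)^{n/2}$. We sum these bounds and use~\eqref{e:choice}.
\end{proof}

\section{From the semigroup to the spectral projector}\label{s:semigroup}

For $\hbar\ge0$, set $C^\hbar_{\alpha,\beta}(t)=\int_Me^{-tP_\hbar}\alpha\wedge\beta$, so that $C^0_{\alpha,\beta}=C_{\alpha,\beta}$. We agree that $|\log0|=+\infty$.

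\subsection{Logarithmic times}

\begin{prop}\label{p:log}
Let $K\ge1$ and $\eps>0$. There are $C,\theta>0$ such that, for small $\hbar\ge0$ and $0\le t\le K|\log\hbar|$,
\begin{align}
|C^\hbar_{\alpha,\beta}(t)|&\le Ce^{\eps t}\|\alpha\|_{C^0}\|\beta\|_{C^0}&&\text{for every pair,}\label{e:a}\\
|C^\hbar_{\alpha,\beta}(t)|&\le Ce^{-\theta t}\|\alpha\|_{C^1}\|\beta\|_{C^1}&&\text{for every null pair.}\label{e:b}
\end{align}
\end{prop}
\begin{proof}
We use the gradient Brownian system~\cite{ELL}. Let $X_1,\dots,X_D$ be the orthogonal projections on $TM$ of the standard basis of $\R^D$. The tensor $\nabla X_i$ is linear in the normal part of the $i$-th basis vector, so $\sum X_i\otimes\nabla X_i=0$. Hence $\sum\iota_{X_i}\cL_{X_i}=\sum\iota_{X_i}\nabla_{X_i}=-d^*$, and Cartan's formula gives $\sum\cL_{X_i}^2=-\Delta$.

Let $\xi_t$ be the stochastic flow of diffeomorphisms defined by
$$d\xi_t=V(\xi_t)\,dt+\sqrt\hbar\sum_iX_i(\xi_t)\circ dB^i_t.$$
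It\^o's formula for forms~\cite[Ch.~4]{Ku} gives $\mathbb E\,\xi_t^*\beta=e^{t(\cL_V-\hbar\Delta/2)}\beta$. The operator $\cL_V-\hbar\Delta/2$ is the transpose of $-P_\hbar$ for the wedge pairing. Therefore
$$C^\hbar_{\alpha,\beta}(t)=\mathbb E\int_M\alpha\wedge\xi_t^*\beta.$$
For smooth coefficients on a compact space, a stochastic flow is smooth and its $C^r$ norms have moments of all orders~\cite[Ch.~4]{Ku}. Treating $\sqrt\hbar$ as an extra space variable, we deduce that, for all $r$ and $q$,
\begin{equation}\label{e:moments}
\sup_{0\le s\le1}\mathbb E\|\xi_s-\varphi^s\|_{C^r}^q\le C_{r,q}\hbar^{q/2}.
\end{equation}

First let $t=m$ be an integer, and note that $\hbar\le e^{-m/K}$. The maps $F_j=\xi_j\circ\xi_{j-1}^{-1}$ are independent copies of $\xi_1$. By~\eqref{e:moments}, outside an event of probability $O(\hbar^\infty)$, all $F_j$ with $j\le m$ are $\hbar^{1/3}$-close to $\varphi^1$ in $C^r$. They then form a $(1/3K,r)$-perturbation. On this good event, \eqref{e:a} follows from~\eqref{e:trivial} and Lemma~\ref{l:volume}. Likewise, \eqref{e:b} follows from Lemma~\ref{l:gain} and Lemma~\ref{l:volume}, the latter with $\eps$ equal to half the exponent of the former.

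By independence, the second moment of $\prod_j(1+\|dF_j\|_\infty)^n$ is at most $C^m\le\hbar^{-K\log C}$. By Cauchy--Schwarz, the bad event contributes $O(\hbar)\|\alpha\|_{C^0}\|\beta\|_{C^0}$, which is acceptable.

For $t=m+s$ with $0\le s<1$, we have $C^\hbar_{\alpha,\beta}(t)=C^\hbar_{\alpha,\beta'}(m)$ with $\beta'=\mathbb E\,\xi_s^*\beta$. By~\eqref{e:moments}, $\|\beta'\|_{C^0}\le C\|\beta\|_{C^0}$ and $\|\beta'-\varphi^{s*}\beta\|_{C^0}\le C\sqrt\hbar\|\beta\|_{C^1}$. The pair $(\alpha,\varphi^{s*}\beta)$ is null if $(\alpha,\beta)$ is. So the integer case suffices.
\end{proof}

\subsection{A spectral gap with polynomial loss}
Conjugation by $e^{f/\hbar}$ could cost a factor $e^{C/\hbar}$. In fact it costs only a power of $\hbar$, for every metric. Fix $\eps_0\in(0,1]$ with $[-2\eps_0,0)\cap\cR_k=\emptyset$.

\begin{prop}\label{p:gap}
There is $N\geq1$ such that, for small $\hbar>0$ and all $t\ge1$,
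$$\|e^{-tP_\hbar}(1-\Pi_0(\hbar))\|_{L^2\to L^2}\le\hbar^{-N}e^{-\eps_0t}.$$
\end{prop}
\begin{proof}
Let $\mathsf d(s)$ be the distance from $s\in\R$ to the set of critical values. Since $f$ is Morse, $|df|^2\ge c_0\mathsf d(f)$ for some $c_0>0$. For a large constant $R$, choose a smooth function $\Phi$ with $\Phi(\min f)=\min f$ and
$$\min(1,R\hbar/\mathsf d)\le1-\Phi'\le\min(1,2R\hbar/\mathsf d).$$
Put $\phi=\Phi(f)$ and $Q=e^{\phi/\hbar}W_\hbar e^{-\phi/\hbar}$. As $|f-\phi|\le C_R\hbar|\log\hbar|$, the operators $P_\hbar$ and $Q$ are conjugate by a function which is bounded, together with its inverse, by a power of $\hbar^{-1}$. So it suffices to treat $Q$.

We have $W_\hbar=\frac\hbar2\nabla^*\nabla+\frac1{2\hbar}|df|^2+B_\hbar$, where $B_\hbar$ is a uniformly bounded symmetric endomorphism. Integration by parts gives, with constants independent of $R$,
\begin{equation}\label{e:energy}
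\re\langle Qu,u\rangle\ge\tfrac\hbar2\|\nabla u\|^2+\langle Uu,u\rangle-C\|u\|^2,\qquad|\im\langle Qu,u\rangle|\le C\|\nabla u\|\|u\|,
\end{equation}
where
$$U=\frac{(1-\Phi'(f)^2)|df|^2}{2\hbar}\ge\frac{\min(|df|^2,c_0R\hbar)}{2\hbar}.$$
Let $\chi=\chi_0(|df|^2/c_0R\hbar)$, with $\chi_0=1$ on $[0,1/2]$ and $\chi_0=0$ on $[3/4,\infty)$. Then $d\phi=0$ near $\supp\chi$, and $U\ge c_0R/4$ on $\supp(1-\chi)$. Also $|d\chi|^2+|\nabla^2\chi|\le C/(R\hbar)$.

Let $\re z=\eps_0$ and $w=(Q-z)u$. From~\eqref{e:energy},
$$\sqrt\hbar\|\nabla u\|+\sqrt R\|(1-\chi)u\|\le C(\|w\|+\|u\|).$$
Moreover $(W_\hbar-z)\chi u=\chi w+[W_\hbar,\chi]u$, and $z$ is at distance at least $\eps_0/2$ from the spectrum of the selfadjoint operator $W_\hbar$. Thus
$$\|\chi u\|\le C\|w\|+CR^{-1/2}\big(\sqrt\hbar\|\nabla u\|+\|u\|\big).$$
For $R$ large, these two inequalities give $\|u\|\le C\|w\|$. So $(Q-z)^{-1}$ is uniformly bounded on the line $\re z=\eps_0$.

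By~\eqref{e:energy}, the numerical range of $Q$ lies in $\{|\im z|^2\le C\hbar^{-1}(\re z+C)\}$. Hence the resolvent is also uniformly bounded on the rays $z=\eps_0+s\pm i(1+s)/\hbar$, $s\ge0$. Let $\Gamma$ consist of these two rays and the vertical segment joining their origins. Then
$$e^{-tQ}\,e^{\phi/\hbar}\mathbf 1_{(\eps_0,\infty)}(W_\hbar)e^{-\phi/\hbar}=\frac1{2i\pi}\int_\Gamma e^{-tz}(z-Q)^{-1}dz,$$
which has norm at most $C\hbar^{-1}e^{-\eps_0t}$ for $t\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:null}}
Normalize $\|\psi_1\|_{C^2}=\|\psi_2\|_{C^2}=1$ and write $C^\hbar=C^\hbar_{\psi_1,\psi_2}$. Set $K=2(N+1)/\eps_0$ and $T=\frac K2|\log\hbar|$. Since $P_\hbar$ commutes with $d$, the formulas of Cartan and Stokes give
$$-\partial_tC^\hbar=C^\hbar_{\iota_Vd\psi_1,\psi_2}+(-1)^kC^\hbar_{\iota_V\psi_1,d\psi_2}+\tfrac\hbar2C^\hbar_{\Delta\psi_1,\psi_2}.$$
We bound the first two terms by~\eqref{e:b}, and the last one by~\eqref{e:a} and $\hbar\le e^{-t/K}$. This gives
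\begin{equation}\label{e:derivative}
|\partial_tC^\hbar(t)|\le Ce^{-\theta t},\qquad0\le t\le2T.
\end{equation}
For $\hbar=0$, it follows that $C^0(t)=\ell+O(e^{-\theta t})$ for some number $\ell$.

Now let $\hbar>0$. Duhamel's formula and~\eqref{e:a} give $|C^\hbar(t)-C^0(t)|\le C\hbar e^{\kappa t}$ on $[0,2T]$, for some $\kappa\ge1$. We use this at $t=|\log\hbar|/2\kappa$ and then integrate~\eqref{e:derivative}. After decreasing $\theta$, we obtain $C^\hbar(t)=\ell+O(\hbar^\theta)$ on $[T,2T]$. By Proposition~\ref{p:gap}, the function
$$Y(s)=\int_Me^{-sTP_\hbar}\Pi_0(\hbar)\psi_1\wedge\psi_2-\ell$$
is therefore $O(\hbar^\theta)$ on $[1,2]$.

It remains to go back to $s=0$. The function $Y$ solves
$$\partial_s\prod_{j=1}^{c_k(f)}(\partial_s+\omega_j)Y=0,\qquad\omega_j=T\lambda_j(\hbar)\in[0,1].$$
Solutions of such equations satisfy $|Y(0)|\le C\sup_{[1,2]}|Y|$, uniformly in the $\omega_j$. Indeed, otherwise we could normalize the Cauchy data at $0$ and pass to a limit, and we would find a nonzero solution vanishing on $[1,2]$. Hence $Y(0)=O(\hbar^\theta)$, as required.\qed

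\subsection{Proof of Theorem~\ref{t:ground}(1)}\label{ss:degree}
Let $a\preceq b$. The field $V$ is tangent to $W^s(a)$. So, if $\iota_Vd\psi_1$ is nonzero on $W^s(a)$ and $\psi_2$ is nonzero on $W^u(b)$, then $\ind(a)\ge k+1$ and $\ind(b)\le k$. For the pair $(\iota_V\psi_1,d\psi_2)$, the same reasoning gives $\ind(a)\ge k$ and $\ind(b)\le k-1$. In both cases, a broken line from $a$ to $b$ would contain a line forbidden by $(\mathrm I_k)$.

Both pairs are thus null. Theorem~\ref{t:null} defines $\pi_0$ and gives the estimates. As a limit of the $\Pi_0(\hbar)$, the operator $\pi_0$ has rank at most $c_k(f)$. By~\eqref{e:triangular}, it has rank at least $c_k(f)$.\qed

\subsection{An example}\label{ss:example}
Let $n\ge3$ and $M=\mathbb S^1\times\mathbb S^{n-1}$, with the product metric. Take $f=(2+h)\cos\vartheta$, where $\vartheta$ is the angle on $\mathbb S^1$ and $h$ is the height function on $\mathbb S^{n-1}$. Besides its minimum and its maximum, $f$ has two critical points, both on the circle $\{h=-1\}$. They are $a$ at $\vartheta=\pi$, of index $n-1$, and $b$ at $\vartheta=0$, of index $1$. This circle is invariant, so $a\to b$ and $(\mathrm I_k)$ fails for $0<k<n$. Theorem~\ref{t:ground}(2) then gives the counterexamples needed for Corollary~\ref{c:all}.

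The product metric itself has property $(\mathrm G_k)$. To see this, split the forms into even and odd parts under the orientation-reversing isometry $\vartheta\mapsto-\vartheta$. If $\psi_1$ and $\psi_2$ have the same parity, all integrals in~\eqref{e:main} vanish. Otherwise, each pair in Theorem~\ref{t:null} contains an odd form. Odd forms pull back to zero on $W^s(a)\subset\{\vartheta=\pi\}$ and on $W^u(b)\subset\{\vartheta=0\}$. Along all other relations $\preceq$ the index does not decrease, so paragraph~\ref{ss:degree} handles them. Both pairs are therefore null.

\section{Resonances under Smale's condition}\label{s:smale}

This section proves Theorem~\ref{t:excited}(1).

\subsection{An escape function}
The construction adapts arguments of Ma\~n\'e~\cite{Ma} and Lewowicz~\cite{Le}. Let $\Phi^t$ be the lift of $\varphi^t$ to $T^*M$, with generator $X$. Let $x\in W^u(a)\cap W^s(b)$, and suppose that $\xi\in T_x^*M$ has a bounded orbit. The quantity $\xi(v)=(\Phi^t\xi)(d\varphi^tv)$ is constant, so $\xi$ annihilates $T_xW^s(b)$ and $T_xW^u(a)$. Smale's condition gives $\xi=0$.

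By compactness, there is $T_1$ with $\max_{|t|\le T_1}|\Phi^t\xi|\ge2|\xi|$ for all $\xi$. The maximum of $|\Phi^t\xi|$ over $|t|\le jT_1$ therefore at least doubles with each $j$, and it is attained within $T_1$ of an endpoint. So, for some $T$,
$$|\Phi^T\xi|^2+|\Phi^{-T}\xi|^2\ge3|\xi|^2.$$
The quadratic form $\mathsf q(\xi)=\int_0^T(|\Phi^t\xi|^2-|\Phi^{-t}\xi|^2)\,dt$ then satisfies $X\mathsf q\ge|\xi|^2$. Put $\mathsf w=\mathsf q/|\xi|^2$. For small $\delta$, we have $X\mathsf w\ge1/2$ where $|\mathsf w|\le2\delta$.

Choose a smooth, odd, nondecreasing function $\chi$ that is constant on $[2\delta,\infty)$ and has $\chi'>0$ on $[-\delta,\delta]$. Choose a smooth, positive, $2$-homogeneous function $\mathsf n$ equal to $|\mathsf q|$ where $|\mathsf w|\ge\delta$. Let $G$ be a smooth function equal to $\chi(\mathsf w)\log\mathsf n$ for large $|\xi|$. There,
$$XG=\chi'(\mathsf w)(X\mathsf w)\log\mathsf n+\chi(\mathsf w)X\log\mathsf n.$$
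If $|\mathsf w|\ge\delta$, the first term is nonnegative and the second is at least $c$. If $|\mathsf w|\le\delta$, the first term is at least $c\log\mathsf n$ and the second is bounded. Hence $XG\ge c>0$ for large $|\xi|$.

\subsection{Convergence of the resolvents}
We now follow~\cite{FS,DZ,DR}. Let $\Lambda$ be an invertible quantization of $e^{-AG}\,\mathrm{Id}$ in the variable order calculus of~\cite{FRS}, and let $\widetilde P_\hbar=\Lambda P_\hbar\Lambda^{-1}$. That calculus gives
$$\Lambda\cL_V\Lambda^{-1}=\cL_V+A\Op(XG)\bmod\Psi^{-1+0},\qquad\Lambda\Delta\Lambda^{-1}=\Delta\bmod\Psi^{1+0}.$$
By G\aa rding's inequality, for smooth $u$ and small $\hbar\ge0$,
$$\re\langle\widetilde P_\hbar u,u\rangle\ge(cA-C)\|u\|^2-C_A\|u\|_{H^{-1/4}}^2,$$
with $c$ and $C$ independent of $A$. Given $E>0$, take $A$ large, and let $S$ be a large multiple of a finite rank spectral projector of $\Delta$. Then $\re\langle(\widetilde P_\hbar+S)u,u\rangle\ge E\|u\|^2$.

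Smooth forms are a core for the maximal realizations of $\widetilde P_\hbar$ and of its adjoint. This follows from ellipticity for $\hbar>0$, and from~\cite[Lemma~A.1]{FS} for $\hbar=0$. So $R_\hbar(z)=(\widetilde P_\hbar+S+z)^{-1}$ exists for $\re z>-E$, with norm at most $(E+\re z)^{-1}$. Since $\widetilde P_\hbar u\to\widetilde P_0u$ on the core, $R_\hbar(z)\to R_0(z)$ strongly, locally uniformly in $z$. As $S$ has finite rank, $R_\hbar(z)S\to R_0(z)S$ in trace norm.

The identity
$$(\widetilde P_\hbar+z)^{-1}=(1-R_\hbar(z)S)^{-1}R_\hbar(z)$$
continues the resolvent meromorphically to $\re z>-E$. Its poles are the zeros of $\det(1-R_\hbar(z)S)$. For $\hbar>0$ they are the numbers $-\lambda_j(\hbar)$, by elliptic regularity. By Hurwitz's theorem, the poles for $\hbar=0$ lie in $\cR_k$. Moreover, the resolvents converge strongly and uniformly on a small circle around each $z_0\in\cR_k$ with $z_0>-E$.

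Finally, for large $\re z$, the form $\int_0^\infty e^{-tz}\varphi^{-t*}\psi_1\,dt$ is as regular as we wish, so it equals $\Lambda^{-1}(\widetilde P_0+z)^{-1}\Lambda\psi_1$. We pair with $\psi_2$ and integrate over the circles. Since $E$ is arbitrary, this proves $(\mathrm S)$.\qed

\section{Necessity of the two conditions}\label{s:necessity}

\subsection{Perturbations of the metric}
Fix $a\to b$ and a regular level $\Sigma$ of $f$ between $f(a)$ and $f(b)$. Put
$$\mathcal A=W^u(a)\cap\Sigma,\qquad\mathcal B=W^s(b)\cap\Sigma,\qquad p=\ind(a),\qquad q=n-\ind(b).$$
We use two kinds of perturbations, both arbitrarily small in $C^\infty$.

First, we change $g$ near $\Crit(f)$ so that all Lyapunov exponents become algebraically independent over $\mathbb Q$. Compact pieces of $\mathcal A$ and $\mathcal B$ move only slightly in $C^\infty$. By Sternberg's theorem~\cite{St}, the flow is now linear in smooth charts $(x,u)\in\R^p\times\R^{n-p}$ at $a$ and $(v,y)\in\R^{n-q}\times\R^q$ at $b$. Transporting these charts by the flow gives functions $(x,u)$ on $\Sigma$ near any point of $\mathcal A$, and $(v,y)$ near any point of $\mathcal B$, such that
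\begin{equation}\label{e:linear}
\varphi^{-s}(w)=\big(e^{s\mu}x(w),e^{-s\nu}u(w)\big),\qquad\varphi^s(w)=\big(e^{-s\nu'}v(w),e^{s\lambda}y(w)\big).
\end{equation}
Each formula holds whenever one of its sides lies in a fixed small neighborhood of $a$, respectively $b$. Here $\mu,\nu,\nu',\lambda$ are positive diagonal matrices, with $\mu_1>\dots>\mu_p$ and $\lambda_1>\dots>\lambda_q$. The maps $x$ and $y$ are submersions, and they define $\mathcal A$ and $\mathcal B$ locally.

Second, let $h$ be a diffeomorphism of $\Sigma$ joined to the identity by a small isotopy. In the slab $\{\varphi^s(w):w\in\Sigma,\ 0<s<s_0\}$, add to $V=\partial_s$ the generator $Z$ of this isotopy, taken compactly supported in $s$. Then $V+Z$ is the gradient of $f$ for the dual metric
$$g^*+\frac{Z\otimes V+V\otimes Z}{|V|^2}-\frac{df(Z)}{|V|^4}\,V\otimes V.$$
Seen from outside the slab, the new orbits are the old ones with a \textbf{jump} $w\mapsto h(w)$ on $\Sigma$. A jump replaces $\mathcal B$ by $h^{-1}(\mathcal B)$ and $(v,y)$ by $(v,y)\circ h$. It does not change $\mathcal A$, $(x,u)$ or the Lyapunov exponents.

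\subsection{An index-decreasing line raises the rank}\label{ss:rank}
We prove Theorem~\ref{t:ground}(2). We shall find a nearby metric, and $c_k(f)+1$ pairs of test forms, whose matrix of correlations is triangular with diagonal $\pm1$ for large $t$. Since $\Pi_0(\hbar)$ has rank $c_k(f)$, this contradicts $(\mathrm G_k)$. It also contradicts $(\mathrm S)$, because the matrix of residues at $0$ would be triangular with the same diagonal.

\subsubsection{Preparation}
Replacing $(f,k)$ by $(-f,n-k)$ exchanges the two test forms. So we may assume that there is a line $a\to b$ with $\ind(b)<k\le\ind(a)$. Choose one with $f(b)-f(a)$ minimal. Then there is no $c$ with $a\prec c\prec b$, and by Lemma~\ref{l:chain} this remains true for nearby metrics.

Make the first perturbation, and restore a point $w_0\in\mathcal A\cap\mathcal B$ by a jump. We have $k\le p$ and $n-k<q$. After a jump fixing $w_0$, with generic derivative there, any $n-1$ of the $n$ functions
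$$\mathbf w=(x_1,\dots,x_k,y_1,\dots,y_{n-k})$$
have independent differentials at $w_0$.

Next, let $Z_1,\dots,Z_l$ be vector fields spanning $T\Sigma$, and let $\rho\ge0$ be a smooth function vanishing only at $w_0$. Consider the jumps $h_\zeta(w)=\exp_w(\rho(w)\sum\zeta_iZ_i(w))$. For $w\ne w_0$, the map $\zeta\mapsto h_\zeta(w)$ is a submersion near $0$. Since $\dim\mathcal A+\dim\mathcal B<\dim\Sigma$, Sard's theorem gives a small $\zeta$ for which $\mathcal A\cap\mathcal B=\{w_0\}$ after the jump.

Now $\mathbf w$ maps a small neighborhood $\Sigma_0$ of $w_0$ diffeomorphically onto a hypersurface $\{H=0\}$ of a cube centered at $0\in\R^n$. After changing the signs of some coordinates, we have on this cube
\begin{equation}\label{e:signs}
\partial_{x_i}H\ge c>0,\qquad\partial_{y_j}H\le-c<0.
\end{equation}
Every orbit that goes from close enough to $a$ to close enough to $b$ crosses $\Sigma$ inside $\Sigma_0$. Indeed, a limit of crossing points lies on a line $a'\to b'$, with $a\preceq a'$ and $b'\preceq b$ by Lemma~\ref{l:chain}. This forces $(a',b')=(a,b)$, so the limit is $w_0$.

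\subsubsection{An extra pair of test forms}
Let $\alpha_+$ and $\beta_0$ have integral one, and be supported in small closed boxes inside the open positive orthants of $\R^k$ and $\R^{n-k}$. Put $\alpha_0(X)=\alpha_+(X)-\alpha_+(-X)$, and define near $a$ and $b$ respectively
$$\alpha=\chi\,\alpha_0(x_1,\dots,x_k)\,dx_1\wedge\dots\wedge dx_k,\qquad\beta=\chi'\beta_0(y_1,\dots,y_{n-k})\,dy_1\wedge\dots\wedge dy_{n-k}.$$
Here $\chi$ and $\chi'$ are cutoffs in the remaining coordinates, equal to $1$ near $0$. All supports are taken very close to $a$ and $b$. By~\eqref{e:linear},
$$C_{\alpha,\beta}(t)=\pm\int_{\Sigma_0\times\R}\chi(\varphi^{-s}w)\,\chi'(\varphi^{t-s}w)\,\Psi_t^*\big(\alpha_0(X)\beta_0(Y)\,dX\wedge dY\big),$$
where $\Psi_t(w,s)=\big(e^{s\mu_i}x_i(w),e^{(t-s)\lambda_j}y_j(w)\big)_{i\le k,\,j\le n-k}$.

The preimages of $(X,Y)$ under $\Psi_t$ correspond to the zeros of
$$s\longmapsto H\big(e^{-s\mu_i}X_i,\,e^{-(t-s)\lambda_j}Y_j\big),$$
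a function defined on an interval. Let $Y$ lie in the box of $\beta_0$. If $-X$ lies in the box of $\alpha_+$, this function is negative by~\eqref{e:signs}. If $X$ lies in that box, the function has a negative derivative. For large $t$ it then has exactly one zero, at which $e^{-s\mu_k}\asymp e^{-(t-s)\lambda_{n-k}}$.

At this zero, $s$ and $t-s$ tend to infinity with $t$, and $|w-w_0|\le Ce^{-s\mu_k}$. Since the exponents are strictly ordered, the remaining coordinates of $\varphi^{-s}w$ and $\varphi^{t-s}w$ tend to $0$. So both cutoffs equal $1$, and $C_{\alpha,\beta}(t)=\pm1$ for large $t$.

\subsubsection{Conclusion}
Add $(\alpha,\beta)$ to the pairs $(\alpha_c,\beta_c)$ of~\eqref{e:triangular}, and let $t$ be large. By Lemma~\ref{l:chain}, $C_{\alpha_c,\beta}(t)=0$ unless $c\prec b$; the case $c=b$ does not occur since $\ind(b)<k$. Likewise $C_{\alpha,\beta_c}(t)=0$ unless $a\prec c$; the case $c=a$ gives $0$ by Lemma~\ref{l:test}, since $\int\alpha_0=0$. No critical point lies strictly between $a$ and $b$, so these relations create no cycle. The matrix is therefore triangular in a suitable order.\qed

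\subsection{A tangency creates a new decay rate}
We prove Theorem~\ref{t:excited}(2). Let $a\to b$ be a pair with a non-transverse intersection, so that $p,q\ge1$. If $\ind(b)<\ind(a)$, paragraph~\ref{ss:rank} applies. We thus assume that $d:=n-p-q\ge0$.

\subsubsection{Preparation}
Initially, $\mathcal A$ and $\mathcal B$ share a nonzero conormal covector. After the first perturbation, they have arbitrarily close conormal covectors $\sum c_i\,dx_i$ and $\sum c_j'\,dy_j$, and we may assume $c_pc_q'\ne0$. A jump makes these covectors equal, at a point $w_0$. Since $(p-1)+(q-1)\le n-2$, a second jump ensures that this equality is the only linear relation among the $dx_i$ and $dy_j$ at $w_0$.

Write $x=(x',x_p)$ and $y=(y',y_q)$. Complete $(x',y)$ to a chart of $\Sigma$ centered at $w_0$ by $\eta\in\R^d$. In this chart, $\partial_\eta x_p(0)=0$ and $\partial_{y_q}x_p(0)\ne0$. A jump that adds a small multiple of $|\eta|^2$ to $y_q$ near $w_0$ makes $\partial_\eta^2x_p(0)$ nondegenerate. By the Morse lemma with parameters, and after rescaling $y_q$, we have on a small neighborhood $\Sigma_0$ of $w_0$
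$$x_p=H(x',y)+Q(\eta),\qquad H(0)=0,\qquad\partial_{y_q}H(0)=1,\qquad\tfrac12\le\partial_{y_q}H\le2.$$
Here $Q$ is a nondegenerate quadratic form, of signature $\varsigma$. Call the resulting metric $g_1$.

Fix $\rho\in C_c^\infty(\Sigma_0)$ equal to $1$ on a neighborhood of $w_0$. Let $g_2$ be obtained from $g_1$ by a small jump, supported in that neighborhood, which is a nonzero translation in $y_q$ near $w_0$. For $g_1$, the only singular zero of $(x,y)$ in $\Sigma_0$ is $w_0$. For $g_2$, all zeros in $\supp\rho$ are regular. The two metrics have the same Lyapunov exponents. We show that at least one of them fails to have property $(\mathrm S)$, in degree $0$.

\subsubsection{Localization}
Near $a$ and $b$ respectively, take
$$\psi_1=F_1(x')F_2(x_p)\chi(u),\qquad\psi_2=G_1(y')G_2(y_q)\chi'(v)\,dv\wedge dy.$$
All factors are real and have small supports. The cutoffs $\chi,\chi'$ equal $1$ near $0$, and $\int F_1=\int G_1=1$. Both $F_2$ and $G_2$ are derivatives of order $2N$ of test functions, with $N$ large. We write $F=F_1F_2$ and $G=G_1G_2$.

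Orbits that avoid the support of the last jump are the same for $g_1$ and $g_2$. So the difference of the two correlation functions is $D_1(t)-D_2(t)$, where $D_i$ is the contribution for $g_i$ of the orbits crossing $\Sigma_0$, weighted by $\rho$. By~\eqref{e:linear}, with $s'=t-s$,
$$D_i(t)=\int_0^te^{s'(\operatorname{tr}\lambda-\operatorname{tr}\nu')}I_i(s,s')\,ds,\qquad I_i(s,s')=\int_{\Sigma_0}F(e^{s\mu}x)\,G(e^{s'\lambda}y)\,\mathsf a_{s,s'}(w)\,dw.$$
The amplitude $\mathsf a_{s,s'}$ is supported in $\supp\rho$ and bounded in $C^\infty$. When $s$ and $s'$ are both large, it equals a fixed function $\mathsf a$ with $\mathsf a(w_0)\neq0$. Put $\eps=e^{-s\mu_p}$ and $\eps'=e^{-s'\lambda_q}$.

For $g_2$ we have $I_2=O((\eps\eps')^N)$. Indeed, if $s$ and $s'$ are both large, then $(x,y)$ is a submersion on the support of the integrand, and we integrate by parts $N$ times in both $x_p$ and $y_q$. If one of $s,s'$ is bounded, we integrate by parts only in the variable attached to the other. So $D_2$ decays faster than any prescribed exponential, provided $N$ is large enough.

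\subsubsection{The contribution of the tangency}
For $g_1$, write $F_2$ by Fourier inversion and integrate in $\eta$. By stationary phase,
$$\int e^{i\omega Q(\eta)}\mathsf a_{s,s'}\,d\eta=|\omega|^{-d/2}\,\mathsf b(\omega;x',y),$$
where $\mathsf b$ and its $(x',y)$-derivatives are bounded uniformly in $\omega\ne0$, $s$ and $s'$. For large $s,s'$ and $\omega\to\pm\infty$, $\mathsf b$ converges uniformly to $c\,e^{\pm i\pi\varsigma/4}\mathsf a(x',y,0)$, with $c>0$. Substituting $x_i=e^{-s\mu_i}X_i$ for $i<p$ and $y=e^{-s'\lambda}Y$, we get
$$e^{s'(\operatorname{tr}\lambda-\operatorname{tr}\nu')}I_1=\frac{e^{-sm_a-s'm_b}}{2\pi}\int_\R\hat F_2(\tau)|\tau|^{-d/2}\mathcal K(\tau)\,d\tau,$$
where
$$m_a=\sum_{i<p}\mu_i+\frac d2\mu_p,\qquad m_b=\operatorname{tr}\nu',\qquad\mathcal K(\tau)=\int F_1(X')G(Y)\,e^{i\tau H/\eps}\,\mathsf b(\tau/\eps;x',y)\,dX'dY.$$

Set $r=\eps'/\eps\geq\eps'$. The $Y_q$-derivative of the phase is comparable to $\tau r$, and its higher $Y_q$-derivatives are $O(|\tau|r)$. Non-stationary phase gives $|\mathcal K|\le C(|\tau|r)^{-N}$. For $r\le1$, moving $N$ derivatives off $G_2$ gives $|\mathcal K|\le C(1+|\tau|)^Nr^N$. Since $\hat F_2$ vanishes to order $2N$ at $0$, the $\tau$-integral is $O(\min(r,1/r)^N)$.

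Now use $\log r=s\mu_p-(t-s)\lambda_q$ as integration variable instead of $s$. Then $e^{-sm_a-s'm_b}=e^{-\sigma t}r^\gamma$, with
\begin{equation}\label{e:sigma}
\boxed{\sigma=\frac{\lambda_qm_a+\mu_pm_b}{\mu_p+\lambda_q},}\qquad\gamma=\frac{m_b-m_a}{\mu_p+\lambda_q}.
\end{equation}
Fix $r$ and let $t\to\infty$. Then $s,s'\to\infty$, and $H/\eps\to rY_q$ because $\mu_p$ and $\lambda_q$ are the smallest exponents. So $\mathcal K(\tau)\to c\,\mathsf a(w_0)e^{i\pi\varsigma\operatorname{sgn}(\tau)/4}\,\overline{\hat G_2(r\tau)}$. For large $N$, dominated convergence yields
$$\lim_{t\to\infty}e^{\sigma t}D_1(t)=c'\re\left(e^{i\pi\varsigma/4}\int_0^\infty\hat F_2(\tau)\tau^{-d/2-\gamma}d\tau\ \overline{\int_0^\infty\hat G_2(\tau)\tau^{\gamma-1}d\tau}\right),\qquad c'\ne0.$$
Each of these two integrals takes every complex value as $F_2$, respectively $G_2$, ranges over the derivatives of order $2N$ of real Schwartz functions. By density and scaling, the same holds for test functions with arbitrarily small support. So we can make the limit nonzero.

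\subsubsection{Conclusion}
We have arranged that $D_1-D_2\sim c''e^{-\sigma t}$ with $c''\ne0$. The Laplace transform of this difference is holomorphic for $\re z>-\sigma$, and unbounded as $z\downarrow-\sigma$. If both metrics had property $(\mathrm S)$, we would have $-\sigma\in\cR_0$, so $\sigma$ would be an integer combination $\ell$ of Lyapunov exponents. By algebraic independence,
$$\lambda_qm_a+\mu_pm_b=(\mu_p+\lambda_q)\ell$$
would then be an identity of polynomials. Setting $\lambda_q=-\mu_p$ gives $m_a=m_b$ as linear forms. This is absurd, because $m_b$ is a nonempty sum of exponents at $b$, while $m_a$ involves only exponents at $a$.\qed

\appendix
\section{Derivation of Lemma~\ref{l:yomdin}}\label{a:yomdin}

The Yomdin--Gromov algebraic lemma~\cite{Gr}, proved in full in~\cite{Bu,PW}, states the following. A semialgebraic subset of a unit cube, of dimension at most $n$, is the union of the images of finitely many $C^r$ maps defined on $\square$ with $\|\cdot\|_r\le1$. Their number is bounded in terms of $r$, the ambient dimension, and the number and degrees of the defining polynomials.

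Cover $\square$ by $O(\Lambda^{n/r})$ open subcubes of side $\Lambda^{-1/r}$, and rescale each of them to $\square$. Then $\|D^rh\|\le1$, so $h=\mathsf p+\mathsf e$, where $\mathsf p$ is a polynomial of degree less than $r$ and $\|\mathsf e\|_{C^r}\le C$. Apply the algebraic lemma to the graph of $\mathsf p$ over $\{|\mathsf p|<C+2\}$, a set which contains $\{|h|\le1\}$. We obtain a bounded number of maps $\vartheta$ for which $\|\vartheta\|_r$ and $\|\mathsf p\circ\vartheta\|_r$ are bounded. Then $\|h\circ\vartheta\|_r$ is bounded too. A last subdivision into a bounded number of cubes reduces these bounds to $1$. All constants depend only on $n$, $D$ and $r$.

\end{document}
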